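\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Complexes of nearly maximum diameter in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_s(n,d)$ be the largest diameter of a strongly connected $d$-dimensional simplicial complex on $n$ vertices. Counting faces of codimension one shows that $H_s(n,d)\le\frac1d\binom nd$, and this is known to be asymptotically tight for fixed $d$. We remove the assumption that $d$ is fixed by proving that $H_s(n,d)\ge\left(1-\frac dn-O\left(\frac{\log d}{d}\right)\right)\frac1d\binom nd$ for all $d\ge2$ and $n\ge 2d+2$. It follows that $H_s(n,d)\sim\frac1d\binom nd$ whenever $d=o(n)$, and that $H_s(n,d)$ has order $\frac1n\binom n{d+1}$ for all $n$ and $d$. When $d$ is proportional to $n$ our bounds differ by a factor of at most $2+o(1)$.
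\end{abstract}

\section{Introduction}

Given a $d$-dimensional simplicial complex $X$, form a graph on its $d$-faces by joining two of them when they share a $(d-1)$-face. This is the \emph{dual graph} of $X$. If it is connected then $X$ is called \emph{strongly connected}, and its diameter is called the diameter of $X$. We write $H_s(n,d)$ for the largest diameter of such a complex with vertices in $[n]$. The dual graph of the complete complex is the Johnson graph $J(n,d+1)$, and $H_s(n,d)$ is the length of a longest induced path in that graph \cite[Proposition 2.5]{SantosSurvey}. Taking complements gives $H_s(n,d)=H_s(n,n-d-2)$, so nothing is lost by assuming $n\ge 2d+2$.

Santos \cite{SantosSurvey} studied $H_s(n,d)$ as a relaxation of the Hirsch problem on diameters of polytopes. In that problem the dimension is a variable, and the central case is the one in which $n$ is about twice the dimension. He gave a construction showing that
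\[H_s(n,d)=\Omega\left(\left(\frac n{d+1}\right)^{2(d+1)/3}\right).\]
He also observed the following \emph{volume bound}. The $d$-faces on an induced path of length $\ell$ contain exactly $d\ell+d+1$ faces of dimension $d-1$ between them, and so
\begin{equation}\label{eq:volume}
H_s(n,d)\le\left\lfloor\frac1d\binom nd-\frac{d+1}d\right\rfloor\le\frac1d\binom nd.
\end{equation}

Later work has concentrated on fixed $d$ and large $n$. Criado and Santos \cite{CriadoSantos} found the order of magnitude in $n$, and Criado and Newman \cite{CriadoNewman} came within a factor $O(d^2)$ of \eqref{eq:volume}. Bohman and Newman \cite{BohmanNewman} proved that for fixed $d\ge2$, $0<\epsilon<1/d^2$ and $n$ sufficiently large,
\begin{equation}\label{eq:BN}
H_s(n,d)\ge\left(\frac1{d\cdot d!}-(\log n)^{-\epsilon}\right)n^d.
\end{equation}
As is explained in \cite{GPRS}, the same asymptotics can be derived from earlier work of D\k{e}bski, Lonc and Rz\k{a}\.zewski \cite{DLR}, and Gould and Kelly \cite{GouldKelly} obtained a polynomial error term. Parczyk, Rathke and Szab\'o \cite{PRS} determined $H_s(n,2)$ for all $n$. Finally, Glock, Parczyk, Rathke and Szab\'o \cite{GPRS} showed that the first inequality in \eqref{eq:volume} is an equality once $n$ exceeds some unspecified $n_0(d)$.

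These theorems settle the problem in fixed dimension, but they do not address dimensions such as $\log n$, $\sqrt n$ or $n/3$. Our main theorem covers all of these.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $d\ge2$ and $n\ge2d+2$,
\[H_s(n,d)\ge\left(1-\frac{C\log d}d\right)\frac1n\binom n{d+1}.\]
\end{theorem}

Since $\frac1n\binom n{d+1}=\left(1-\frac dn\right)\frac1{d+1}\binom nd$, this is $1-\frac dn-O\left(\frac{\log d}{d}\right)$ times the volume bound. Using \eqref{eq:BN} for bounded $d$, we obtain statements that are uniform in the dimension.

\begin{corollary}\label{cor:uniform}
\textup{(a)} For every $\epsilon>0$ there is $n_0$ such that for all $n\ge n_0$ and all $2\le d\le n/2-1$,
\[\left(1-\frac dn-\epsilon\right)\frac1d\binom nd\le H_s(n,d)\le\frac1d\binom nd.\]
In particular, $H_s(n,d)\sim\frac1d\binom nd$ whenever $2\le d=o(n)$.

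\textup{(b)} There is an absolute constant $c>0$ such that for all $n$ and all $0\le d\le n-2$,
\[\frac cn\binom n{d+1}\le H_s(n,d)\le\frac4n\binom n{d+1}.\]
\end{corollary}

For example, when $n=2d+2$ the maximum diameter has order $2^n/n^{3/2}$, whereas the bound of Santos gives $\Omega(2^{n/3})$. Part (b) is the analogue for Johnson graphs of Evdokimov's theorem \cite{Evdokimov} that the longest induced path in the $n$-cube has order $2^n$.

If $d/n\to\gamma\in(0,1/2]$, then our upper and lower bounds differ by a factor $1/(1-\gamma)+o(1)\le2+o(1)$. We do not close this gap. We do show that any constant-factor improvement on the standard coloring of Johnson graphs would narrow it by the same factor.

\begin{theorem}\label{thm:coloring}
Let $0<\gamma\le1/2$ and $\alpha>0$. Suppose that $\chi(J(b,w))\le(\alpha+o(1))b$ whenever $b\to\infty$ and $w/b\to\gamma$. Then, whenever $n\to\infty$ and $d/n\to\gamma$,
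\[H_s(n,d)\ge\left(\frac1\alpha-o(1)\right)\frac1n\binom n{d+1}.\]
\end{theorem}

The hypothesis holds for $\alpha=1$ by \cite{GrahamSloane}. The clique number of $J(b,w)$ forces $\alpha\ge1-\gamma$, and the value $\alpha=1-\gamma$ would give the volume bound asymptotically.

We describe the construction in Section~\ref{sec:construction}. Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:coloring} in Section~\ref{sec:coloring}. Section~\ref{sec:closing} discusses what remains open.

\section{A construction from subcubes}\label{sec:construction}

Put $k=d+1$ and $J=J(n,k)$. We call the $k$-subsets of $[n]$ \emph{facets} and the $(k-1)$-subsets \emph{ridges}. Two facets \emph{touch} if they contain a common ridge, that is, if they are equal or adjacent. Two families of facets touch if a member of one touches a member of the other. The $s$-cube is denoted $Q_s$, and $|x|$ is the number of ones in a binary string $x$.

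A random greedy process such as the one in \cite{BohmanNewman} is not suited to large $d$. Heuristically, once a fraction $\beta$ of the ridges has been used, the path has about $n(1-\beta)^d$ continuations, so it should get stuck near $\beta=(\log n)/d$. We start instead from an idea of Graham and Sloane \cite{GrahamSloane}: the facets with a given sum modulo $n$ form an independent set in $J$, and one of these $n$ sets has density at least $1/n$.

We modify this in two steps. First we partition almost all of $J$ into cubes of dimension $\Theta(\log k)$, and we apply the sum rule to the cubes rather than to single facets. In each selected cube we place an induced path whose length is a large power of $k$. These paths do not touch one another, and their total density is still about $1/n$. Second, we join them end to end by random walks of length $O(k)$, which run in a small part of $J$ that has been kept empty. Each connection is routed through a random intermediate facet, as in the scheme of Valiant and Brebner \cite{ValiantBrebner}. The connections are so short compared with the paths that the Local Lemma can keep them apart. (The Local Lemma was applied to this problem in a different way in \cite{CriadoNewman}.)

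From now on $n\ge2k$, and $k$ is larger than a suitable absolute constant. Logarithms without a base are natural. Set
\begin{gather*}
p=k/n,\qquad q=2^{11},\qquad v=\lceil\log_2k\rceil,\qquad u=\lceil81\log k\rceil,\qquad r=\lceil160\log_2k\rceil,\\
s=u+r+15,\qquad m_0=\lceil20p^{-1}\log k\rceil,\qquad m=\lceil640p^{-1}\log k\rceil.
\end{gather*}
Then $3v\le10\log k$, $s\le320\log k$ and $2m\le n/4$. We have not tried to optimize the constants.

Let $A=[2m]$ and $A_0=[2m_0]$. By a \emph{pair} we mean one of the sets $\{2i-1,2i\}$ with $i\le m$, and we order the pairs by $i$. A facet $F$ \emph{splits} a pair if it contains exactly one of its elements. The \emph{bit} of a split pair is $0$ if that element is odd and $1$ if it is even. We say that $F$ is \emph{admissible} if
\begin{itemize}
\item $|F\cap A_0|\le u$,
\item $F$ splits at least $3v$ pairs in $A_0$, and
\item $F$ splits at least $s$ pairs in all.
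\end{itemize}
The \emph{position} $x(F)\in Q_s$ of an admissible facet lists the bits of its first $s$ split pairs. The \emph{cell} of $F$ consists of the $2^s$ facets obtained by changing these bits in all possible ways. The cells partition the admissible facets, and $x$ is an isomorphism from the subgraph of $J$ induced by a cell onto $Q_s$.

A family $\U$ of cells, each given a color in $\Z_q$, is \emph{separated} if the following holds: whenever adjacent facets $F$ and $F'$ lie in distinct cells of $\U$, we have $x(F)=x(F')$ and the two cells have different colors.

Finally, a facet (admissible or not) is \emph{clear} if it has no split pair in $A_0$ with bit $1$. The clear facets form the region in which the connections will run.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first check that the cells cover almost all of $J$.

\begin{lemma}\label{lem:admissible}
At least $(1-1/k)\binom nk$ facets are admissible.
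\end{lemma}

\begin{proof}
Form a random set $F$ by including each element of $[n]$ independently with probability $p$. Pairs are split independently with probability $2p(1-p)\ge p$. So the expected number of split pairs in $A_0$ is at least $20\log k\ge6v$, and the expected number in all is at least $640\log k\ge2s$. The mean of $|F\cap A_0|$ lies between $40\log k$ and $u/2$. A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $\exp(-\mu/8)$, and at least $2\mu$ with probability at most $\exp(-\mu/3)$. Hence one of the three conditions fails with probability at most $3k^{-5/2}$.

The variable $|F|$ has mean and mode $k$ and variance at most $k$. Chebyshev's inequality therefore gives $\Pr(|F|=k)\ge3/(16\sqrt k+4)\ge1/k$. Conditioning on $|F|=k$, we see that the proportion of inadmissible facets is at most $3k^{-3/2}\le1/k$.
\end{proof}

The key lemma converts a separated family into an induced path.

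\begin{lemma}\label{lem:key}
If the cells of a separated family contain $S$ facets in total, then
\[H_s(n,d)\ge\left(1-\frac5k\right)\frac Sq.\]
\end{lemma}

Before proving it we deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For bounded $d$ the statement is vacuous if $C$ is large enough, so we may assume that $k$ is large. Let $h=m+\lceil(n-2m)/q\rceil$. Choose an injective labeling $\lambda=(\lambda_1,\lambda_2):[n]\to\Z_q\times\Z_h$ with
\begin{equation}\label{eq:labels}
\lambda(2i-1)=(0,i),\qquad\lambda(2i)=(1,i)\qquad(1\le i\le m),
\end{equation}
and with $\lambda_2(y)\in\{m+1,\dots,h\}$ for $y\notin A$. For admissible $F$, let $F^\circ$ be the facet in the cell of $F$ whose position is $0$, and label the cell by $\sum_{y\in F^\circ}\lambda(y)$. The second coordinate of this label equals $\sum_{y\in F}\lambda_2(y)$. For $t\in\Z_h$, let $\U_t$ consist of the cells whose label has second coordinate $t$, colored by the first coordinate.

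We claim that $\U_t$ is separated. Suppose that $F$ and $F'=F\setminus\{y\}\cup\{y'\}$ lie in distinct cells of $\U_t$. Then $\lambda_2(y)=\lambda_2(y')$, so either $y$ and $y'$ both lie outside $A$ or they form a pair. In both cases $F$ and $F'$ split the same pairs. As the cells are distinct, $\{y,y'\}$ is not one of the first $s$ split pairs. Thus $x(F)=x(F')$ and $(F')^\circ=F^\circ\setminus\{y\}\cup\{y'\}$. The two colors differ by $\lambda_1(y')-\lambda_1(y)$, which is nonzero because $\lambda$ is injective. This proves the claim.

By Lemma~\ref{lem:admissible}, some $\U_t$ covers at least $(1-1/k)\binom nk/h$ facets. Lemma~\ref{lem:key} now gives
\[H_s(n,d)\ge\left(1-\frac6k\right)\frac1{qh}\binom nk.\]
Since $qh\le n+q(m+1)=\left(1+O\left(\frac{\log k}k\right)\right)n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The upper bound in (a) is \eqref{eq:volume}. Theorem~\ref{thm:main} gives the lower bound for all $d\ge d_0(\epsilon)$, and \eqref{eq:BN} gives it for the finitely many smaller $d$ once $n$ is large.

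For (b), we may take complements and assume $k\le n/2$. We have $H_s(n,0)=1$, so let $k\ge2$. Then \eqref{eq:volume} gives
\[H_s(n,d)\le\frac k{k-1}\cdot\frac1{n-k+1}\binom nk\le\frac4n\binom nk.\]
The lower bound follows from $H_s(n,1)=n-2$ when $d=1$, and from (a) with $\epsilon=1/4$ when $d\ge2$ and $n\ge n_0$. In the finitely many remaining cases $H_s(n,d)\ge1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

We need two tools. The first supplies the paths that go inside the cells. Wojciechowski \cite{Wojciechowski} proved that every cube of dimension at least two can be partitioned into at most $16$ induced cycles. We need a variant in which the paths avoid a prescribed region, and in which each end of a path can reach many vertices of that region.

\begin{lemma}\label{lem:cube}
There are $3q$ pairwise disjoint sets $P_c,T_c^0,T_c^1\subseteq Q_s$, for $c\in\Z_q$, with the following properties for every $c$.
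\begin{enumerate}
\item[(a)] $P_c$ induces a path on $(1-2^{-v})^32^s/q$ vertices. Each of its vertices has at least three ones among the first $3v$ coordinates.
\item[(b)] There is no edge between $T_c^0$ and $T_c^1$. The only vertex of $P_c$ with a neighbor in $T_c^0$ is its first vertex, and the only one with a neighbor in $T_c^1$ is its last vertex.
\item[(c)] $T_c^i$ is the union of a path on $24$ vertices that starts at a neighbor of $P_c$, and an $r$-dimensional subcube $X_c^i$ that contains the other end of this path. Every vertex of $X_c^i$ is zero in the first $u$ coordinates.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:cube} in Section~\ref{sec:cube}. The second tool says that a symmetric random move cannot concentrate much weight on one ridge. Define the \emph{load} of a nonnegative function $\mu$ on facets to be the maximum of $\sum_{F\supset R}\mu(F)$ over all ridges $R$.

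\begin{lemma}\label{lem:load}
Let $\kappa(E,V)$ be a Markov kernel on facets that is invariant under all permutations of $[n]$. If $\mu$ has load at most $\eta$, then the function $V\mapsto\sum_E\mu(E)\kappa(E,V)$ has load at most $k\eta$.
\end{lemma}

\begin{proof}
By invariance $\kappa(E,V)$ depends only on $|E\cap V|$, so $\kappa$ is symmetric and hence doubly stochastic. Fix a ridge $R$ and put $f(E)=\sum_{V\supset R}\kappa(E,V)$. Then $\sum_Ef(E)=n-k+1$, and $f$ is constant on each of the sets
\[\mathcal O_a=\{E:|E\setminus R|=a\},\qquad1\le a\le k.\]
We have $|\mathcal O_a|=\binom{k-1}{a-1}\binom{n-k+1}a$. There are $\binom{k-1}{a-1}\binom{n-k+1}{a-1}$ ridges $R'$ with $|R'\setminus R|=a-1$, and each member of $\mathcal O_a$ contains $a$ of them. Therefore
\[\sum_{E\in\mathcal O_a}\mu(E)\le\frac\eta a\binom{k-1}{a-1}\binom{n-k+1}{a-1}=\frac{\eta|\mathcal O_a|}{n-k-a+2}\le\frac{k\eta|\mathcal O_a|}{n-k+1}.\]
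The last step uses $n-k-a+2\ge1$, which gives $n-k+1\le a(n-k-a+2)$. Multiplying by the value of $f$ on $\mathcal O_a$ and summing over $a$, we obtain $\sum_E\mu(E)f(E)\le k\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\U$ be a separated family, which we may assume is nonempty. We have $S=2^s|\U|$. In a cell of color $c$, call the facets with position in $P_c$ the \emph{core}. Call those with position in $T_c^0$ and $T_c^1$ the two \emph{terminals}, and those with position in $X_c^i$ the \emph{exits} of the corresponding terminal. We make three observations.
\begin{enumerate}
\item[(i)] The core and terminals of one cell of $\U$ do not touch those of another. Indeed, two touching facets would have the same position and lie in cells of different colors, whereas the sets in Lemma~\ref{lem:cube} are disjoint.
\item[(ii)] Every exit is clear, and no clear facet touches a core. The first statement holds because an admissible facet splits at most $u$ pairs in $A_0$, and these precede its other split pairs. For the second, a core facet has at least three split pairs in $A_0$ with bit $1$, and exchanging one element affects at most two pairs.
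\item[(iii)] Each ridge lies in at most $2q$ facets from cells of $\U$. These facets are pairwise adjacent, so their cells have distinct colors, and a cell contains no triangle.
\end{enumerate}

\emph{Routes.} For a facet $E$, define the \emph{free route} from $E$ as follows. Choose a facet $W$ uniformly at random, and put $E\setminus W$ and $W\setminus E$ in independent uniformly random orders. Starting from $V_0=E$, obtain $V_j$ from $V_{j-1}$ by exchanging the $j$th element of $E\setminus W$ for the $j$th element of $W\setminus E$. For $|E\setminus W|\le j\le k$, put $V_j=W$. For each $j$, the law of $V_j$ given $E$ is a kernel to which Lemma~\ref{lem:load} applies.

Now let $E$ be an exit. The \emph{route} from $E$ is the free route conditioned on the following event $\mathcal E$: the set $W$ is disjoint from $A_0$, and from each pair contained in $E\cap A_0$ the even element is removed before the odd one. Since $E$ is clear, every facet on the route is clear.

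Given any $W$ disjoint from $A_0$, the event $\mathcal E$ has probability $2^{-g}$, where $g\le u/2$ is the number of pairs contained in $E\cap A_0$. So the last facet of the route is uniformly distributed over the facets disjoint from $A_0$, whatever $E$ is. Also, $2m_0\le n/4$, and $1-z\ge\exp(-2z)$ for $0\le z\le2/3$. Hence
\begin{equation}\label{eq:conditioning}
\Pr(\mathcal E)=2^{-g}\prod_{j=0}^{2m_0-1}\left(1-\frac k{n-j}\right)\ge2^{-u/2}\left(1-\frac{4p}3\right)^{2m_0}\ge k^{-29}\exp(-6pm_0)\ge k^{-150}.
\end{equation}

\emph{Arms.} The \emph{arm} of a terminal is the following random family of facets. Choose one of the $2^r$ exits $E$ of the terminal uniformly at random. The arm consists of a \emph{tail}, which is a fixed shortest path within the terminal from a neighbor of the core to $E$, together with the route from $E$. By Lemma~\ref{lem:cube}(c) the tail has at most $r+24$ facets, so the arm has at most $3k$.

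Let $\mu(E)=2^{-r}$ if $E$ is an exit of some terminal, and $\mu(E)=0$ otherwise. By (iii), $\mu$ has load at most $2q2^{-r}\le2qk^{-160}$. Apply Lemma~\ref{lem:load} to each of $V_0,\dots,V_k$ and use \eqref{eq:conditioning}. For every ridge $R$ we get
\begin{equation}\label{eq:spread}
\sum_T\Pr(\text{some facet on the route of $T$ contains }R)\le(k+1)\cdot k^{150}\cdot k\cdot2qk^{-160}\le k^{-7},
\end{equation}
where $T$ ranges over all $2|\U|$ terminals.

For distinct terminals $T$ and $T'$, let $\beta(T,T')$ be the probability that their arms touch when they are sampled independently. By (i) and Lemma~\ref{lem:cube}(b), their tails never touch. So if the arms touch, then the route of one touches the arm of the other. The facets of an arm contain at most $3k^2$ ridges, and so \eqref{eq:spread} gives
\[\sum_T\sum_{T'\ne T}\beta(T,T')\le2\cdot2|\U|\cdot3k^2\cdot k^{-7}=12|\U|k^{-5}.\]
It follows that at most $192|\U|k^{-5}\le|\U|/k$ terminals $T$ violate
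\begin{equation}\label{eq:good}
\sum_{T'\ne T}\beta(T,T')\le\frac1{16}.
\end{equation}
Discard every cell that has such a terminal. List the remaining cells in any order as $U_1,\dots,U_M$, where $M\ge(1-1/k)|\U|$.

\emph{Links.} For $1\le j<M$, choose a facet $W_j$ uniformly among those disjoint from $A_0$. Sample the arm of terminal $1$ of $U_j$ and the arm of terminal $0$ of $U_{j+1}$, each conditioned on its route ending at $W_j$. Let the \emph{link} $L_j$ be the union of these two arms, which is connected in $J$. We make these choices independently for different $j$. The last facet of a route is uniform among the facets disjoint from $A_0$, so each individual arm has its original distribution.

For $i\ne j$, let $B_{ij}=B_{ji}$ be the event that $L_i$ touches $L_j$. Its probability is at most the sum of the four corresponding values of $\beta$. By \eqref{eq:good}, we have $\sum_{j\ne i}\Pr(B_{ij})\le1/8$ for every $i$. The event $B_{ij}$ is mutually independent of all the events that involve neither $i$ nor $j$, and the probabilities of the other events sum to at most $1/4$.

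The Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AlonSpencer} states that all events in a finite family can be avoided with positive probability if there are numbers $z_B\in[0,1)$ with $\Pr(B)\le z_B\prod_{B'}(1-z_{B'})$, the product being over the neighbors of $B$ in a dependency graph. Here $z_B=2\Pr(B)$ works, since each product is at least $1/2$. We may therefore fix links no two of which touch.

Consider the subgraph of $J$ induced by these links and the cores of $U_1,\dots,U_M$. The cores are induced paths, and by (i) no two of them touch. By (i), (ii) and Lemma~\ref{lem:cube}(b), the link $L_j$ is disjoint from all the cores. Its only neighbors in the cores are the last facet of the core of $U_j$ and the first facet of the core of $U_{j+1}$. Hence the subgraph is connected, and every path in it from the first facet of the first core to the last facet of the last core passes through every core facet. A shortest such path is induced in $J$. Since $2^v\ge k$ and $S/q\ge2^s/q\ge k$, its length is at least
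\[M(1-2^{-v})^3\frac{2^s}q-1\ge\left(1-\frac4k\right)\frac Sq-1\ge\left(1-\frac5k\right)\frac Sq.\qedhere\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:cube}}\label{sec:cube}

We follow a general plan from the constructions of long induced paths in cubes \cite{Evdokimov,AbbottKatchalski,Wojciechowski}. Most coordinates run through a Gray code, while a few extra coordinates move so as to destroy the chords. As in \cite{Wojciechowski}, the different paths are translates of one path by a subgroup.

An \emph{induced matching} in a graph is a set of pairwise disjoint edges, no two of which are joined by an edge. The \emph{reflected Gray code} is the Hamilton path of $Q_j$ from $00\cdots0$ to $0\cdots01$ whose edges are all those of the forms
\[\{0y,\,1y\}\qquad\text{and}\qquad e(i,y)=\{0^{i-1}10y,\ 0^{i-1}11y\}\quad(1\le i\le j-1),\]
where $y$ is a binary string of the appropriate length. Its second vertex is $10\cdots0$.

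\begin{lemma}\label{lem:gray}
The edges of the reflected Gray code can be partitioned into at most ten induced matchings of $Q_j$.
\end{lemma}

\begin{proof}
The edges $\{0y,1y\}$ form two induced matchings, according to the parity of $|y|$. Define $\tau(y)$ recursively by $\tau(y)=\tau(y')+1$ if $y=0^a1by'$ for some $a\ge0$ and some bit $b$, and $\tau(y)=0$ if $y$ has no such form. Color the edge $e(i,y)$ by the parities of $i$, $|y|$ and $\tau(y)$. This uses eight colors.

The edges $e(i,y)$ are pairwise disjoint, since $i$ is the location of the first one in either endpoint. Suppose that two distinct edges $e(i,y)$ and $e(i',y')$, with $i\le i'$, have adjacent endpoints. If $i'=i$, then $y$ and $y'$ differ in exactly one place. If $i'=i+1$, then $i$ and $i'$ have different parities. If $i'\ge i+2$, then the two endpoints differ in coordinate $i$ and so agree elsewhere. This gives $y=0^{i'-i-2}1by'$ for some bit $b$, and hence $\tau(y)=\tau(y')+1$. In each case the two edges have different colors.
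\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
Write $Q_s=G\times K$, where
\[G=Q_{u+r+1}=Q_v\times Q_v\times Q_v\times Q_{u+r+1-3v}\qquad\text{and}\qquad K=Q_{14}=(Q_2)^7.\]

\emph{A path in $G$.} Call an edge of $G$ a \emph{grid edge} if it moves along the reflected Gray code in one of the four factors. Color a grid edge by three data: that factor, its matching from Lemma~\ref{lem:gray}, and the parity of the number of ones in the other three factors. This partitions the grid edges into at most $80$ induced matchings of $G$.

Let $\mathbf e=10\cdots0\in Q_v$. Deleting the first vertex of the Gray code leaves a Hamilton path of $Q_v\setminus\{0\}$ that starts at $\mathbf e$. Sweeping back and forth through the product of three such paths gives a Hamilton path of $(Q_v\setminus\{0\})^3$ that starts at $(\mathbf e,\mathbf e,\mathbf e)$. Traverse this path alternately forwards and backwards, taking one step in the Gray code of the fourth factor between traversals. That Gray code runs from $z_0=0$ to $z_1=0\cdots01$ and has an even number of vertices. So we obtain a path $\Pi$ from $(\mathbf e,\mathbf e,\mathbf e,z_0)$ to $(\mathbf e,\mathbf e,\mathbf e,z_1)$. It visits all $(1-2^{-v})^3|G|$ vertices of $G$ that are nonzero in each of the first three factors. Extend it to the path
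\[(0,0,0,z_0),\ (\mathbf e,0,0,z_0),\ (\mathbf e,\mathbf e,0,z_0),\ \Pi,\ (\mathbf e,\mathbf e,0,z_1),\ (\mathbf e,0,0,z_1),\ (0,0,0,z_1),\]
whose vertices we call $g_1,\dots,g_N$. All of its edges are grid edges.

\emph{Lifting the path.} In $Q_2$, both vertices of even weight are adjacent to both vertices of odd weight. Let $\pi:K\to\F_2^7$ be the linear map that records the parities of the seven components. Call $a\in K$ \emph{even} if $\pi(a)=0^7$ and \emph{odd} if $\pi(a)=1^7$. There are $128$ vertices of each kind, and we number each kind from $1$ to $128$.

For $0\le t\le N$, we choose a vertex $a_t\in K$ that is even or odd according to the parity of $t$. For $1\le t<N$, its number is the color in $\{1,\dots,80\}$ of the edge $g_tg_{t+1}$. The numbers of $a_0$ and $a_N$ are $81$ and $82$. For $1\le t\le N$, let $S_t$ be the path on eight vertices from $a_{t-1}$ to $a_t$ that changes the seven components in order. The paths $\{g_t\}\times S_t$ concatenate to a path $P$ in $Q_s$.

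We claim that $P$ is induced. Each $S_t$ is a shortest path in $K$, and so it is induced. Any other edge among the vertices of $P$ joins $(g_t,a)$ to $(g_{t'},a)$, where $t<t'$, the vertices $g_t$ and $g_{t'}$ are adjacent, and $a\in S_t\cap S_{t'}$. As $G$ is bipartite, $t$ and $t'$ have opposite parities. Thus $\pi$ takes the values $1^j0^{7-j}$ on one of $S_t,S_{t'}$ and the values $0^j1^{7-j}$ on the other. It follows that $a$ is an endpoint of both paths, say $a=a_i=a_{i'}$ with $i\in\{t-1,t\}$ and $i'\in\{t'-1,t'\}$.

If $i=i'$, then $t'=t+1$ and $a=a_t$, so the edge belongs to $P$. If $i\ne i'$, then $1\le i,i'<N$, and $g_ig_{i+1}$ and $g_{i'}g_{i'+1}$ are distinct edges of the same color. They are joined by the edge $g_tg_{t'}$, which is impossible in an induced matching. This proves the claim.

\emph{Translates.} List the elements of $\F_2^3$ as $w_0=0,w_1,\dots,w_7$. Let $\theta:\F_2^7\to\F_2^3$ be the linear map that sends the $j$th unit vector to $w_j-w_{j-1}$. Along $S_t$ the map $\theta\pi$ takes the values $\theta\pi(a_{t-1})+w_j$ for $0\le j\le7$, which are all different. Let $\Lambda$ be the kernel of $\theta\pi$. Then $|\Lambda|=2^{11}=q$, and for each $t$ the translates of $S_t$ by $\Lambda$ are pairwise disjoint. Hence the $q$ induced paths $P+(0,c)$, for $c\in\Lambda$, are pairwise disjoint. We identify $\Lambda$ with $\Z_q$ by any bijection.

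Let $P_c$ be the part of $P+(0,c)$ that lies over $\Pi$. It has $8(1-2^{-v})^3|G|=(1-2^{-v})^32^s/q$ vertices and satisfies (a). The rest of $P+(0,c)$ is an initial segment and a final segment, each with $24$ vertices. Let $T_c^0$ and $T_c^1$ consist of these two segments together with, respectively,
\[X_c^0=\{(0^u,y,0,a_0+c):y\in Q_r\}\qquad\text{and}\qquad X_c^1=\{(0^u,y,1,a_N+c):y\in Q_r\}.\]
Taking $y=0$ gives the two ends of $P+(0,c)$, so (c) holds.

It remains to check disjointness and (b). The $2q$ subcubes $X_c^i$ are pairwise disjoint. Since $a_0\ne a_N$, the subcubes $X_c^0$ and $X_c^1$ are at distance at least two. Every vertex of every translate of $P$ either has at least three ones among the first $3v$ coordinates, or is zero in coordinates $u+1,\dots,u+r$. So a vertex of $X_c^i$ with $y\ne0$ lies on none of the translates. Moreover, its only possible neighbor on $P+(0,c)$ is the vertex of $X_c^i$ with $y=0$. As $P+(0,c)$ is induced, this gives both the disjointness of the $3q$ sets and (b).
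\end{proof}

\section{Lower bound from colorings}\label{sec:coloring}

Lemma~\ref{lem:key} applies to any separated family. To prove Theorem~\ref{thm:coloring}, we replace the sum rule outside $A$ by a sum of proper colorings of smaller Johnson graphs. This is in the spirit of the partitioning construction for constant weight codes \cite{BSSS,EtzionBitan}.

\begin{proof}[Proof of Theorem \ref{thm:coloring}]
By taking complements if necessary, we may assume $k\le n/2$. Note that now $m=O(\log n)$. Fix a positive integer $t$, and divide $[n]\setminus A$ into parts $B_1,\dots,B_t$ whose sizes are as equal as possible. Call a cell \emph{balanced} if its facets $F$ satisfy
\[\bigl||F\cap B_i|-p|B_i|\bigr|\le n^{2/3}\qquad\text{for }1\le i\le t.\]
By Lemma~\ref{lem:admissible} and Chebyshev's inequality, the balanced cells cover $(1-o(1))\binom nk$ facets.

By hypothesis, there is an integer $h$ with $qh=(\alpha+o(1))n/t$ that has the following property. For each $i$, and each $w$ within $n^{2/3}$ of $p|B_i|$, the Johnson graph on the $w$-subsets of $B_i$ has a proper coloring with values in $\Z_q\times\Z_h$. We write $\chi_i$ for these colorings. For large $n$ we have $h>m$, so \eqref{eq:labels} defines an injective map $\lambda:A\to\Z_q\times\Z_h$. Give the balanced cell containing $F$ the label
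\[\left(\sum_{y\in F^\circ\cap A}\lambda(y)+\sum_{i=1}^t\chi_i(F\cap B_i),\ \ \sum_{i=1}^ti\,|F\cap B_i|\right)\in(\Z_q\times\Z_h)\times\Z_{t+1}.\]

Take the balanced cells with prescribed coordinates in $\Z_h$ and $\Z_{t+1}$, and color them by the coordinate in $\Z_q$. This family is separated. To see this, suppose that $F$ and $F\setminus\{y\}\cup\{y'\}$ lie in distinct cells of the family. The coordinate in $\Z_{t+1}$ forces $y$ and $y'$ to lie in the same one of the sets $A,B_1,\dots,B_t$. If they lie in $B_i$, then the two positions agree and the value of $\chi_i$ changes. The coordinate in $\Z_h$ is fixed, so the color changes. If they lie in $A$, then the coordinate in $\Z_h$ forces them to form a pair, and we argue as in the proof of Theorem~\ref{thm:main}.

One of these $(t+1)h$ families covers at least $(1-o(1))\binom nk/((t+1)h)$ facets. By Lemma~\ref{lem:key},
\[H_s(n,d)\ge\frac{1-o(1)}{(t+1)qh}\binom nk=\left(\frac t{(t+1)\alpha}-o(1)\right)\frac1n\binom nk.\]
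Since $t$ is arbitrary, the theorem follows.
\end{proof}

\section{Closing remarks}\label{sec:closing}

We now know the order of magnitude of $H_s(n,d)$ for all $n$ and $d$. We know its first-order asymptotics whenever $d=o(n)$ and, by complementation, whenever $n-d=o(n)$. The main remaining question is whether $H_s(n,d)\sim\frac1d\binom nd$ also holds when $d/n\to\gamma\in(0,1/2]$. We have neither proved nor disproved this.

The factor $1/(1-\gamma)$ between our bounds has a counterpart in coding theory. The independence number of $J(n,k)$, which is the largest size of a constant weight code of distance four, lies between the Graham--Sloane bound $\frac1n\binom nk$ and the packing bound $\frac1{n-k+1}\binom nk$. As far as we know, its asymptotics for $k$ proportional to $n$ are open. By Theorem~\ref{thm:coloring}, a negative answer to the question above would show that the chromatic number of $J(b,w)$ exceeds its clique number by a constant factor along some sequence with $w/b\to\gamma$.

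The term $(\log d)/d$ in Theorem~\ref{thm:main} comes from the labels reserved for the pairs in $A$. Even without this loss, a path of density $1/n$ falls short of the volume bound by a factor of at least $(d+1)/d$. Another idea therefore seems to be needed to decide how fast $d$ may grow with the exact formula of \cite{GPRS} remaining true. It would also be interesting to extend the asymptotics for pseudomanifolds in \cite{BohmanNewman} to growing dimension.

\end{document}
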